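# Liquid ⁴He: solution of the complete vortex ring model for the specific heat near the superfluid transition

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jackson proposed that interacting vortex rings, each surrounded by an unstable mantle, produce the λ anomaly of liquid ⁴He. He obtained a specific heat diverging as $(T_c-T)^{-1/2}$ in a pair approximation, and conjectured a λ peak where the mantles percolate. Here all mantles are treated simultaneously. The leading specific heat is proportional to $\eta^3(1+\eta)e^{-\eta}$, where $\eta$ is the mean number of mantles covering a point. It has a finite peak whose height is independent of ring size and density. For a regularized model with weak core coupling, this form is proved to be the dilute limit with all orders of interaction included. In that model the specific heat is continuously differentiable at $T_c$ and through percolation, so the peak is not a λ singularity. The coefficient of the original divergence is also corrected, and its sign is reversed.

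## 1. Introduction

Whether a dilute gas of small vortex rings can make the specific heat singular is the central question left by Jackson's theory [1]. This paper answers it for his complete model in thermodynamic equilibrium, under the conditions stated in Secs. 2.2 and 4.1. Equation numbers preceded by J refer to Ref. [1].

### *1.1 Overview*

The calculation in Ref. [1] keeps two mantles at a time and stops at second order. The complete model, which keeps every mantle, is discussed there qualitatively. Three results are obtained here.

1. The first order free energy of the complete model is evaluated in closed form. It gives a specific heat peak that is absent in the pair approximation (Sec. 3.1).
2. The second order "superfluid wind" term is evaluated with all mantles. Its specific heat is negative and bounded, and its coefficient is $a_B=-5/144$ instead of $+0.08812$ (Sec. 3.2).
3. The regularized model is controlled without perturbation theory, in infinite volume and uniformly up to $T_c$, with an error bound that includes temperature derivatives (Sec. 4).

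### *1.2 Historical perspective*

Onsager and Feynman [2] associated the λ transition with growing vortex loops, and Williams and Shenoy [3] developed scaling theories of that growth. The measured specific heat has a cusp with exponent $-0.0127$, close to the value for the three-dimensional XY model [4]. Simulations of that model indicate that vortex percolation need not coincide with the thermodynamic transition [5]. Jackson's mechanism differs from these because his rings stay small while their mantles grow. I know of no later evaluation of his complete model.

The difficulty is that dipolar forces are not absolutely summable, while overlapping mantles couple arbitrarily many rings. Renormalization group proofs of analyticity for dipole gases [6] start from pair forces. The differentiability theorems of Gross and Prakash [7] allow many-body forces but require summability. Eldan, Koehler and Zeitouni, and Anari and collaborators [8], obtained spectral gaps from the smallness of an operator norm, which by itself controls variances.

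The method used here combines that type of hypothesis with the semigroup method of Bakry and Émery [9] and with singular integral estimates, which Conlon and Spencer [10] used for gradient fields. Higher differences are bounded in $\ell^p$ with $p$ close to 1. This loses a small power of the volume, and the loss is then removed by interpolation.

### *1.3 Resources for supplemental information*

Two standard results are used.

- *Calderón–Zygmund theorem* [11]. Let a kernel on $\mathbb R^3$ be homogeneous of degree $-3$, smooth away from the origin, and of zero mean on spheres. Convolution with its restriction to $r>\varepsilon$ is bounded on $L^p$ for $1<p<\infty$, uniformly in $\varepsilon$.
- *Landau–Kolmogorov inequality.* On an interval of fixed length, $\|f\|_{C^k}\le C\|f\|_{C^0}^{1-k/m}\|f\|_{C^m}^{k/m}$ for $k\le m$.

## 2. Elements of the model

### *2.1 Rings, mantles and interactions*

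Let $t=T_c-T$, where $T_c$ is the temperature at which the phonon–roton superfluid density $\rho_s=\rho\alpha t$ vanishes. The free energy density of flow is $\frac12\rho_sv^2-\Gamma v^4$, as in Eq. (J6.1). Terms of order $v^6$ carry an extra factor of $t$ at the relevant velocities and are omitted.

A ring has dipole moment $M$ and core momentum $P$. The activity $n$ is the density of the non-interacting ring gas. As in Sec. 7.1.2 of Ref. [1], these parameters are constant near $T_c$. The inflection velocity, mantle radius and coverage are

$$
v_0^2=\frac{\rho_s}{12\Gamma},\qquad R_0^3=\frac{M}{2\pi v_0},\qquad \eta=\frac{4\pi}{3}nR_0^3=\Big(\frac{t_*}{t}\Big)^{1/2},\tag{2.1}
$$

where $t_*=16\Gamma n^2M^2/(3\rho\alpha)$. We write $\rho_sv_0^2=Kt^2$, with $K=(\rho\alpha)^2/(12\Gamma)$.

A ring at $x_i$ with unit orientation $\sigma_i$ produces the velocity $v_0u_i$, where

$$
u_i(r)=2\pi R_0^3D(r-x_i)\sigma_i,\qquad D(r)=\frac{3\hat r\hat r^{T}-I}{4\pi|r|^3}.\tag{2.2}
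$$

Put $a_i=(u_i,|u_i|^2,|u_i|^4)$ and $a=\sum_ia_i=(u,U_2,U_4)\in\mathbb R^5$. After subtraction of the self-energies, the flow free energy density is $Kt^2\Psi_0(a)$, where

$$
\Psi_0(a)=\tfrac12(|u|^2-U_2)-\tfrac1{12}(|u|^4-U_4).\tag{2.3}
$$

The core and external interaction free energies are

$$
F_C=PM\sum_{i\ne j}\sigma_i\cdot D(x_i-x_j)\sigma_j,\qquad F_E=Kt^2\int O_r\,d^3r,\tag{2.4}
$$

$$
O_r=\chi(r)\Psi(a(r)),\qquad \chi(r)=\prod_i\big[1-b(|r-x_i|/R_0)\big].\tag{2.5}
$$

The complete model of Sec. 7.1.3 of Ref. [1] has $\Psi=\Psi_0$ and $b=\mathbf 1_{[0,1]}$, so that only liquid outside every mantle contributes. Pairs closer than a cutoff $u_c$ are omitted from $F_C$. For $t\le0$ no liquid is stable and $F_E=0$. Pinned lines and rings of container size are not included.

### *2.2 Regularization*

Section 3 uses this model as it stands. Beyond perturbation theory a regularization is necessary, because $N$ nearly coincident parallel rings have $F_E\sim-N^4$ and the grand partition function diverges. Section 4 makes three choices.

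(a) Ring centers occupy a cubic lattice of spacing $d$, which also supplies the core cutoff. A site is empty, with weight 1, or holds one ring along one of the six axis directions, each with weight $z/6$. Here $z=nd^3\le1$.

(b) $\Psi$ is any smooth, compactly supported function that is even in $u$. The main example is $\Psi_0(a)\zeta(a/\ell)$, where $\ell$ is arbitrarily large and $\zeta$ is a radial cutoff equal to 1 near the origin.

(c) $b$ is smooth, $0\le b\le1$, $b=1$ precisely on $[0,1]$, and $b=0$ on $[2,\infty)$. The edge may be arbitrarily thin. The set $\{\chi>0\}$ is exactly Jackson's stable region.

## 3. Vortex ring interactions in low orders

Averages in this Section refer to the ideal gas, a Poisson distribution of rings. $W$ denotes grand potential per unit volume, and $C_V=-T\,\partial^2W/\partial T^2$.

### *3.1 First order*

Orientation averaging gives $\langle F_C\rangle=0$. A point lies outside all mantles with probability $e^{-\eta}$. Given this event, the rings form a Poisson gas outside the sphere of radius $R_0$ about the point. Then $u$ has mean zero and covariance

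$$
\Sigma=\frac n3(2\pi R_0^3)^2\int_{r>R_0}D^2\,d^3r=\frac\eta6I.\tag{3.1}
$$

Any term containing a ring an odd number of times vanishes when that ring is reversed. Hence $\langle|u|^2\rangle=\langle U_2\rangle$ and

$$
\langle|u|^4\rangle-\langle U_4\rangle=(\operatorname{tr}\Sigma)^2+2\operatorname{tr}\Sigma^2=\tfrac5{12}\eta^2 .
$$

It follows that

$$
W^{(1)}=Kt^2G_0(\eta),\qquad G_0(\eta)=-\tfrac5{144}\eta^2e^{-\eta}.\tag{3.2}
$$

Only reversal symmetry and $\langle\sigma\sigma^T\rangle=I/3$ were used, so six orientations give the same answer as continuous ones. Since $t\,d\eta/dt=-\eta/2$,

$$
\boxed{\,C_V^{(1)}=\tfrac5{576}\,TK\,\eta^3(1+\eta)e^{-\eta}.\,}\tag{3.3}
$$

Rings of every size contribute to $\Sigma$ and to $\eta$ in the same ratio. Equations (3.2) and (3.3) therefore hold for any distribution of dipole moments, with $\eta=2n\langle M\rangle/(3v_0)$.

### *3.2 The superfluid wind term*

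The divergence in Ref. [1] comes from $W^\times=-\beta\langle F_CF_{EB}\rangle/V$. Here $\beta=1/k_BT$, and $F_{EB}=Kt^2\sum_{i<j}\int\chi\,u_i\cdot u_j\,d^3r$ is the quadratic part of $F_E$.

Orientation averaging forces both factors to contain the same pair. The remaining rings enter only through $\chi$ and supply a factor $e^{-\eta}$. Writing $D_s=D\,\mathbf 1_{r>s}$, we obtain

$$
W^\times=-\tfrac19\beta n^2PM^3\rho_se^{-\eta}\,\mathcal I,\qquad \mathcal I=\int\operatorname{tr}\big[D_{u_c}\,(D_{R_0}*D_{R_0})\big]\,d^3r.\tag{3.4}
$$

Let $e_s$ be the uniform probability density on a ball of radius $s$. The Hessian of its Newtonian potential is $D_s-\frac13e_sI$, so the Fourier transform of $D_s$ is

$$
\tilde D_s(q)=\big(\tfrac13I-\hat q\hat q^T\big)\tilde e_s(q).
$$

The matrix has eigenvalues $\frac13,\frac13,-\frac23$, whose cubes sum to $-\frac29$. Parseval's formula gives

$$
\mathcal I=-\tfrac29\,(e_{u_c}*e_{R_0}*e_{R_0})(0),\tag{3.5}
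$$

which is negative for every cutoff.

Two unit balls at distance $r\le2$ share a fraction $1-3r/4+r^3/16$ of their volume. Averaging this over a ball of radius $x=u_c/R_0\le2$ gives $\Phi(x)=1-9x/16+x^3/32$. The constant defined in Eq. (J6.92) is $a_B=4\pi R_0^3\mathcal I/9$, and so

$$
a_B=-\tfrac2{27}\Phi(x).\tag{3.6}
$$

Jackson's choice $x=1$ gives $a_B=-5/144$, which replaces Eq. (J6.93).

The integrals of Ref. [1] provide an independent check. The square on the first factor inside the braces of Eq. (J6.76) is dimensionally inconsistent and must be removed. At $u=s=1$, Eqs. (J6.73)–(J6.76) then give $K_{1a}=-25/192$ and $K_{1b}=5/16$. Thus $\frac43K_{1a}+\frac49K_{1b}=-5/144$. This equals $-x\,da_B/dx$ at $x=1$, as Eq. (J6.90) requires.

With $\nu=\beta PMn$ evaluated at $T_c$, and $x=1$,

$$
W^\times=\tfrac5{192}\nu Kt^2\eta e^{-\eta},\qquad C_V^\times=-\tfrac5{768}\nu TK\,\eta(3+3\eta+\eta^2)e^{-\eta}.\tag{3.7}
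$$

For $\eta\ll1$ this has the $t^{-1/2}$ dependence of Ref. [1], with the opposite sign. It tends to zero at $T_c$.

## 4. The complete model to all orders

### *4.1 Main result*

Consider the regularized model in a cube of side $Ld$, where $L$ runs through powers of 2. Let $W_C$ be the grand potential with $F_E$ omitted. Let $G(\eta)=\langle O_0\rangle$ be the average in the infinite Poisson gas with six orientations.

**Theorem.** *For each integer $k\ge2$ there is a number $\lambda_k>0$, depending only on $k$, with the following property. Suppose $PM/(k_BT_cd^3)\le\lambda_k$. Then there are positive constants $t_k,C,c$, independent of $n$, such that for $0<nd^3\le1$:*

*(i) The limits $W$ and $W_C$ as $L\to\infty$ exist and are $k$ times continuously differentiable in $T$ throughout $|t|<t_k$.*

*(ii) For $0<t<t_k$ and $0\le j\le k$,*

$$
\left|\Big(t\frac{\partial}{\partial t}\Big)^j\left[\frac{W-W_C}{Kt^2}-G(\eta)\right]\right|\le C\Big(\frac d{R_0}\Big)^{1/2}e^{-c\eta}.\tag{4.1}
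$$

For given $P$ and $M$, the hypothesis holds when the fixed cutoff $d$ is large enough. There is no restriction on the overlap of mantles. Below, $C$ and $c$ may change from line to line, but never depend on $L$, $n$ or $t$.

### *4.2 The scaling function*

Write $\Psi(a)=\int\tilde\Psi(q)e^{iq\cdot a}d^5q$. The Poisson generating functional gives, in units $R_0=1$,

$$
G(\eta)=\int\tilde\Psi(q)e^{-\eta J(q)}d^5q,\qquad J(q)=\frac3{4\pi}\int\Big\langle1-[1-b(r)]e^{iq\cdot a_1(r)}\Big\rangle_{\sigma_1}d^3r.\tag{4.2}
$$

The orientation average removes the term linear in $u_1$. Thus $J$ is finite and smooth, with polynomially bounded derivatives. Also $\operatorname{Re}J\ge1$. Hence $G$ is smooth and $|G^{(j)}(\eta)|\le Ce^{-\eta}$.

For $\Psi=\Psi_0\,\zeta(\cdot/\ell)$, integration by parts shows that as $\ell\to\infty$,

$$
G^{(j)}(\eta)\to\Psi_0(-i\partial_q)\big[(-J)^je^{-\eta J}\big]_{q=0}.
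$$

The right side involves finitely many derivatives of $J$ at zero, and these converge as $b\to\mathbf 1_{[0,1]}$. So $G\to G_0$ with all derivatives when the cutoffs (b) and (c) are removed.

At fixed $\eta$, the limit $n\to0$ sends $t$ and $d/R_0$ to zero. Equation (4.1) with $j\le2$ then gives

$$
\lim_{\text{cutoffs (b),(c)}}\ \lim_{n\to0}\Big[-T\frac{\partial^2(W-W_C)}{\partial T^2}\Big]=\tfrac5{576}T_cK\,\eta^3(1+\eta)e^{-\eta}.\tag{4.3}
$$

Thus Eq. (3.3) is the exact dilute limit, and that limit is independent of $d$.

### *4.3 Proof of the Theorem*

Measure lengths in units of $d$, and put $R=R_0/d$. Let $\Lambda$ denote both the cube and its $N=L^3$ sites, with $\sigma_x=0$ at an empty site. For $0\le\theta\le1$ define

$$
H=\lambda\sum_{x\ne y}\sigma_x\cdot D(x-y)\sigma_y+\theta\gamma\int_\Lambda O_r\,d^3r,\tag{4.4}
$$

where $\lambda=\beta PM/d^3$ and $\gamma=\beta Kt^2d^3$. By Eq. (2.1), $\gamma$ is comparable to $R^{-12}$.

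Let $\mu$ be the Gibbs measure, and $\varphi_L(\theta)=L^{-3}\ln Z$. The finite volume version of $(W-W_C)/(Kt^2)$ is

$$
w_L=\frac{\varphi_L(0)-\varphi_L(1)}\gamma=\int_0^1d\theta\,\frac1{L^3}\int_\Lambda\mu(O_r)\,d^3r.\tag{4.5}
$$

Set $m=4k$, $\delta=1/100$ and $\partial=t\,\partial/\partial t$. Appendix B proves that, for small enough $\lambda_k$ and $t_k$ and all $L\ge R$,

$$
|\partial^iw_L|\le CL^\delta(1+\eta)^C\qquad(i\le m),\tag{4.6}
$$

$$
|w_L|\le Ce^{-c\eta},\tag{4.7}
$$

$$
|\varphi_{2L}(\theta)-\varphi_L(\theta)|\le CL^{\delta-1},\tag{4.8}
$$

$$
|w_L-G(\eta)|\le CL^\delta(1+\eta)^2\big(R^{-1}+R^6/L\big).\tag{4.9}
$$

Work on a unit interval of $\ln t$, on which $R$ and $\eta$ vary by bounded factors. Choose a power of two $L_0$ comparable to $R^{13}$, and put $L_i=2^iL_0$. Define $E_0=w_{L_0}-G$, and $E_i=w_{L_i}-w_{L_{i-1}}$ for $i\ge1$. Equations (4.8) and (4.9) give

$$
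\|E_i\|_{C^0}\le CL_i^\delta(1+\eta)^2(2^iR)^{-1}.\tag{4.10}
$$

The Landau–Kolmogorov inequality can be written as

$$
\|E_i\|_{C^k}\le C\,\|E_i\|_{C^0}^{2/3}\,\|E_i\|_{C^0}^{1/12}\,\|E_i\|_{C^m}^{1/4}.
$$

Bound the three factors by Eqs. (4.10), (4.7) and (4.6), respectively, together with the bounds on $G$. The exponential absorbs all powers of $1+\eta$, leaving

$$
\|E_i\|_{C^k}\le C(2^iR^{13})^\delta(2^iR)^{-2/3}e^{-c\eta}.
$$

Since $13\delta-\frac23<-\frac12$, the series $\sum_iE_i$ converges in $C^k$ and obeys Eq. (4.1).

It follows that the first $k$ temperature derivatives of $W-W_C$ tend to zero as $t\downarrow0$, because $e^{-c\sqrt{t_*/t}}$ decays faster than any power of $t$. For $t\le0$ the difference vanishes, so it is $C^k$ across $T_c$.

It remains to treat $W_C$. Appendix B also gives $\|\varphi_L(0)\|_{C^m}\le CL^\delta$ as a function of $T$, and Eq. (4.8) at $\theta=0$, on both sides of $T_c$. The same interpolation shows that $\varphi_L(0)$ converges in $C^k$, with bounds independent of $n$. ∎

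## 5. The specific heat near $T_c$

### *5.1 Physical mechanism*

Equation (3.2) can be written as $W^{(1)}=-\frac5{144}Kt_*\,te^{-\eta}$. The pair approximation replaces $e^{-\eta}$ by 1. The term is then linear in $t$, and Ref. [1] discards it because it has no specific heat.

A linear term that ends at $T_c$ does, however, carry an entropy jump, here $5Kt_*/144$. In the complete model this entropy is recovered gradually as the mantles consume the stable liquid. The result is the peak (3.3). It rises as $t^{-3/2}$, reaches its maximum at

$$
\eta_m=\tfrac12\big(3+\sqrt{21}\big)\simeq3.79,\tag{5.1}
$$

and vanishes at $T_c$ with an essential singularity.

For ideal spheres, published simulations place percolation of the mantles at $\eta\simeq0.342$ and disconnection of the uncovered region at $\eta\simeq3.5$ [12]. A peak therefore does occur near the second threshold, as Jackson expected. Its origin is the volume of the stable liquid, and connectivity plays no part in its derivation.

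The Theorem covers all $\eta>(t_*/t_k)^{1/2}$, and this lower limit tends to zero with $n$. Taking $k=3$, the specific heat is continuously differentiable throughout the range. This excludes a divergence, a jump and a cusp.

### *5.2 Numerical values*

The parameters of Ref. [1] give

$$
K/\rho\simeq2.75\ \mathrm{J\,g^{-1}K^{-2}},\qquad t_*\simeq3.9\times10^{-8}\ \mathrm K,\qquad \nu\simeq1.7\times10^{-4}.
$$

The maximum of Eq. (3.3) is then

$$
c_{\max}\simeq0.31\ \mathrm{J\,g^{-1}K^{-1}}\quad\text{at}\quad T_c-T\simeq2.7\times10^{-9}\ \mathrm K.\tag{5.2}
$$

This is about 1600 times the value of Eq. (J7.3) at that temperature. Ref. [1] estimates that changes in core energy and ring radius could alter its coefficient by a factor of $10^5$. Neither quantity affects $c_{\max}$.

### *5.3 Consequences for the proposed experiment*

For the equilibrium experiment proposed in Sec. 8 of Ref. [1], the leading prediction becomes the rounded peak (3.3). At this order, larger or more numerous rings widen the peak without raising it. The data quoted in Sec. 4.2 of Ref. [1] exceed the phonon–roton background by about $11\ \mathrm{J\,g^{-1}K^{-1}}$, more than thirty times $c_{\max}$.

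These conclusions concern Jackson's model and leave open a microscopic derivation of the observed λ singularity. The constants in the Theorem have not been evaluated. Equation (5.2) is accordingly a leading asymptotic value, without a certified numerical error at the helium parameters.

## Appendix A: Response of a lattice gas with a small Hessian

### *A.1 Notation and statement*

Let $\Omega$ be the set of six orientations, and $S=\Omega\cup\{0\}$. Write $\sigma^{X\to\xi}$ for the configuration $\sigma$ with its values on $X$ replaced by $\xi$. Define

$$
\nabla_{x,s}f=f(\sigma^{x\to s})-f(\sigma^{x\to0}).
$$

For a set of sites $X$, let $\nabla_Xf$ be the vector of the $6^{|X|}$ iterated differences, with the Euclidean norm. Put

$$
|f|_j=z^j\max_\sigma\sum_{|X|=j}|\nabla_Xf(\sigma)|,\qquad\|f\|_m=\sum_{j=0}^m|f|_j.
$$

Let $h_y(s)=\nabla_{y,s}H$. Given the other sites, the probability of $s\in\Omega$ at $y$ is

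$$
\pi_y(s)=\frac{(z/6)e^{-h_y(s)}}{1+(z/6)\sum_{s'\in\Omega}e^{-h_y(s')}},\tag{A.1}
$$

and $\pi_y(0)$ is the remaining probability. The Hessian $\mathsf H(\sigma)$ is the symmetric matrix with entries $\nabla_{x,s}\nabla_{y,s'}H$ for $x\ne y$, and zero for $x=y$. Let $H$ depend smoothly on a parameter, with derivative $\partial$.

**Lemma.** *Given $m\ge1$ and $1<p<2$, there are constants $\epsilon>0$ and $C$ with the following property. Suppose that, for some $Q\ge1$,*

$$
\max_\sigma\|\mathsf H(\sigma)\|_{\ell^p\to\ell^p}\le\epsilon,\qquad\|\partial^i\pi_y(s)\|_m\le zQ\quad(y\in\Lambda,\ s\in\Omega,\ 0\le i\le m).\tag{A.2}
$$

*Put $Y=QN^{m(1-1/p)}$. Then for every $f$, every $i\le m$ and every site $x$,*

$$
|(\partial^i\mu)(f)|\le CY^{2m^2}\|f\|_m,\qquad\sum_y|\operatorname{Cov}(\sigma_x,\sigma_y)|\le CN^{1-1/p}.\tag{A.3}
$$

### *A.2 Equation for the differences*

We first need a product rule. At a given $\sigma$, let $\Delta_B^\xi=\prod_{x\in B}(\nabla_{x,\xi_x}-\nabla_{x,\sigma_x})$. Newton's formula is $g(\sigma^{X\to\xi})=\sum_{B\subset X}\Delta_B^\xi g(\sigma)$. Inserting it in the alternating sum that defines the component $(s_x)_{x\in X}$ of $\nabla_X$ gives

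$$
\nabla_X(fg)(\sigma)=\sum_{A\sqcup B=X}\ \sum_{\xi\in\prod_{x\in B}\{0,s_x\}}\pm\,(\nabla_Af)(\sigma^{B\to\xi})\,\Delta_B^\xi g(\sigma).\tag{A.4}
$$

The second factor is evaluated at $\sigma$ itself, and is at most $C|\nabla_Bg(\sigma)|$ in magnitude.

Let $\mathsf E_y$ be conditional expectation over site $y$. The heat bath generator is

$$
\mathcal L=\sum_y(\mathsf E_y-1),\qquad \mathsf E_y-1=\sum_{s\in\Omega}\pi_y(s)\nabla_{y,s}-\nabla_{y,\sigma_y}.
$$

It satisfies $\mu\mathcal L=0$. Put $f_\tau=e^{\tau\mathcal L}f$ and $g_X=\nabla_Xf_\tau$, where $1\le|X|=j\le m$.

For $y\in X$ we have $\nabla_X(\mathsf E_y-1)=-\nabla_X$. For $y\notin X$, apply Eq. (A.4) to $\pi_y(s)\nabla_{y,s}f_\tau$. This gives

$$
\partial_\tau g_X=(\mathcal L-j)g_X+\mathrm I_X+\mathrm{II}_X+\mathrm{III}_X.\tag{A.5}
$$

Here $\mathrm I_X$ collects the terms with $A=\emptyset$, with the coefficient replaced by $\pi_y(s;\sigma^{X\to\xi})-\pi_y(s;\sigma)$. The subtracted part belongs to $\mathcal Lg_X$. The terms with $|A|=1$ form $\mathrm{II}_X$, and those with $|A|\ge2$ form $\mathrm{III}_X$.

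### *A.3 Decay of the differences*

Let $\Theta=\sum_{|X|=j}|g_X|^p$ and $e_{y,s}=g_X(\sigma^{y\to s})-g_X(\sigma)$. Then

$$
(\partial_\tau-\mathcal L)|g_X|^p=p|g_X|^{p-2}g_X\cdot(\partial_\tau-\mathcal L)g_X-\sum_{y}\sum_{s\in S}\pi_y(s)\,\mathcal B(g_X,e_{y,s}),\tag{A.6}
$$

where

$$
\mathcal B(g,e)=|g+e|^p-|g|^p-p|g|^{p-2}g\cdot e\ \ge\ \tfrac12p(p-1)|e|^2(|g|+|e|)^{p-2}.
$$

For sufficiently small $\kappa\ge0$, depending only on $p$, this implies

$$
\kappa|g|^{p-1}|e|\le\mathcal B(g,e)+C\kappa^2|g|^p.\tag{A.7}
$$

For $|e|\le|g|$ this is the arithmetic–geometric mean inequality. For $|e|>|g|$ it follows from $\mathcal B\ge c|e|^p$.

*Term I.* For $y\notin X$, let $\kappa_y=\max_\xi|h_y(\sigma^{X\to\xi})-h_y(\sigma)|$. Each column of $\mathsf H$ has $\ell^2$ norm at most its $\ell^p$ norm, hence at most $\epsilon$. Changing the sites of $X$ one at a time gives $\sum_y\kappa_y^2\le C\epsilon^2$.

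The coefficients in $\mathrm I_X$ are bounded by $C\kappa_y\pi_y(s)$ and sum to zero over $s\in S$. We may therefore replace $\nabla_{y,s}$ by the increment from $\sigma$ to $\sigma^{y\to s}$, and obtain

$$
|\mathrm I_X|\le C\sum_{y\notin X}\sum_{s\in S}\kappa_y\pi_y(s)|e_{y,s}|.
$$

By Eq. (A.7), the last term of Eq. (A.6) absorbs this contribution, up to $C\epsilon^2|g_X|^p$.

*Term II.* Fix $B$ and $\xi$, and consider the matrix $\nabla_{x,s'}\pi_y(s)$ at $\sigma^{B\to\xi}$. By Taylor's formula applied to Eq. (A.1), it equals $\mathsf H$ times a bounded block diagonal matrix, plus entries of size $O(|\nabla_{\{x,y\}}H|^2)$. The latter have row and column sums $O(\epsilon^2)$. The matrix therefore has $\ell^p$ norm at most $C\epsilon$. It acts on a vector with entries bounded by $C|g_{B\cup\{y\}}|$. Summing over $B$ and $\xi$,

$$
\sum_X|\mathrm{II}_X|^p\le(C\epsilon)^p\,\Theta.
$$

*Term III.* Here $|B\cup\{y\}|\le j-1$. Summing first over $A$ and using Eq. (A.2),

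$$
z^j\sum_X|\mathrm{III}_X|\le CQ\sum_{l=1}^{j-1}|f_\tau|_l.
$$

For small $\epsilon$, the inequalities of Hölder and Young now give

$$
(\partial_\tau-\mathcal L)\Theta\le-\frac p2\Theta+C\Big(\sum_X|\mathrm{III}_X|\Big)^p.
$$

The operator $e^{\tau\mathcal L}$ preserves positivity and constants, so this inequality can be integrated in the maximum norm. Also $\sum_X|g_X|\le N^{j(1-1/p)}\Theta^{1/p}$. Induction on $j$ yields

$$
|f_\tau|_1\le N^{1-1/p}e^{-\tau/2}|f|_1,\qquad|f_\tau|_j\le CY^je^{-\tau/4}\|f\|_j.\tag{A.8}
$$

### *A.4 Completion of the proof*

Let $\mathcal Gf=\int_0^\infty(f_\tau-\mu(f))\,d\tau$, so that $-\mathcal L\mathcal Gf=f-\mu(f)$. Differentiate $\mu\mathcal L=0$ a total of $i\ge1$ times, and apply the result to $\mathcal Gf$:

$$
(\partial^i\mu)(f)=\sum_{l=1}^i\binom il(\partial^{i-l}\mu)\big((\partial^l\mathcal L)\mathcal Gf\big).
$$

Since $\partial^l\mathcal L=\sum_{y,s}(\partial^l\pi_y(s))\nabla_{y,s}$, Eqs. (A.2), (A.4) and (A.8) give

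$$
\|(\partial^l\mathcal L)\mathcal Gf\|_{i-1}\le CQ\sum_{j=1}^i|\mathcal Gf|_j\le CY^{m+1}\|f\|_i.
$$

At most $m$ iterations prove the first bound in Eq. (A.3). For the second, use

$$
\operatorname{Cov}(f,F)=\sum_y\mu\big[(1-\mathsf E_y)\mathcal Gf\cdot(1-\mathsf E_y)F\big].
$$

Take $f$ to be a component of $\sigma_x$, and $F$ a sum of components of all the $\sigma_y$ with arbitrary signs. Then $|(1-\mathsf E_y)F|\le C$, and the first estimate in Eq. (A.8) gives the claim. ∎

## Appendix B: Estimates for the vortex ring gas

### *B.1 Local bounds*

Let $\omega_x(r)=(1+|r-x|/R)^{-3}$. Its sum over $x\in\Lambda$ and its integral over $r\in\Lambda$ are at most $CR^3\ln L$. For $\omega_x^2$ the corresponding bound is $CR^3$.

Both $\chi$ and its temperature derivatives vanish when a ring lies within $R$ of $r$. In estimates we may therefore multiply $u_x$ by a smooth radial factor that is 0 inside radius $R/2$ and 1 outside radius $R$. Let $b_x=|\sigma_x|\,b(|r-x|/R)$. Then $|u_x|\le C\omega_x$, while $b_x$, $|u_x|^2$ and $|u_x|^4$ are at most $C\omega_x^2$.

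For $i\le m$ and $|X|\le m+1$ we claim that

$$
|\nabla_X\partial^iO_r|\le C\prod_{x\in X}\omega_x(r).\tag{B.1}
$$

Outside the mantles, each component of $a$ is proportional to a power of $t$. So $\partial$ maps $\Psi$ to another smooth function of compact support. Acting on $\chi$, it produces one term for each ring at a distance between $R$ and $2R$. Each such ring adds at least $1/256$ to $U_2$, so their number is bounded on the support of $\Psi$.

Now multiply $(a_x,b_x)$ by a parameter in $[0,1]$ for each $x\in X$. Write $\nabla_X$ as the integral of the mixed derivative in these parameters. Each derivative supplies a factor at most $C\omega_x$, which proves Eq. (B.1).

Let $\partial_u$ differentiate $\Psi$ in its first argument, and put $\mathcal R_{x,s}=\nabla_{x,s}-u_x(s)\cdot\partial_u$. This subtracts the only term of first order in $\omega_x$. Taylor's formula in $(a_x,b_x)$, and then in $(a_y,b_y)$, gives

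$$
|\mathcal R_xO_r|+|\mathcal R_x\partial_uO_r|\le C\omega_x^2,\qquad|\mathcal R_x\mathcal R_yO_r|\le C\omega_x^2\omega_y^2\quad(x\ne y).\tag{B.2}
$$

### *B.2 Hypotheses of the Lemma and proof of Eq. (4.6)*

By the Calderón–Zygmund theorem, the matrix $D(x-y)$, $x\neq y$, is bounded on $\ell^p$. Likewise, the kernel $u_x(r)$ maps $\ell^p$ to $L^p$ with norm at most $CR^3$, for every $1<p<\infty$. In both cases, smoothing the cutoff and replacing sites by unit cells changes the truncated kernel $D$ only by a kernel with a uniformly integrable majorant. A kernel bounded by $\omega_x^2(r)$ also has norm at most $CR^3$, by its row and column sums.

For $x\ne y$,

$$
\nabla_x\nabla_yO_r=u_x\cdot(\partial_u^2O_r)u_y+u_x\cdot\mathcal R_y\partial_uO_r+u_y\cdot\mathcal R_x\partial_uO_r+\mathcal R_x\mathcal R_yO_r.
$$

After integration over $r$, each of the first three terms is a composition of two operators of norm $O(R^3)$. The last term is dominated by such a composition with positive kernels. Removing the diagonal blocks costs $O(R^3)$. Together with Eq. (B.1), this gives

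$$
\|\mathsf H\|_{\ell^p\to\ell^p}\le C_p\epsilon_1,\qquad|h_y|\le C_0\epsilon_1\ln L,\qquad\epsilon_1=\lambda+C_1\gamma R^6.\tag{B.3}
$$

Here $C_0$ is absolute, $C_p$ depends only on $p$, and only $C_1$ depends on $b$ and $\Psi$. Since $\gamma R^6=O(t)$, the mantle contribution becomes small automatically near $T_c$.

Equation (B.1) also gives, for $i,j\le m$,

$$
z^j\sum_{|X|=j}\max_\sigma|\nabla_X\partial^ih_y|\le C\big[(1+\eta)\ln L\big]^{j+1}.\tag{B.4}
$$

For $s\in\Omega$, the function (A.1) and its derivatives with respect to $h_y$ are at most $Cze^{|h_y|}$. Interpolate $h_y$ multilinearly in the sites of $X$ and apply the chain rule. This bounds $|\nabla_X\partial^i\pi_y(s)|$ by $CzL^{C_0\epsilon_1}$ times a bounded number of products of factors $\max|\nabla_B\partial^lh_y|$, where the nonempty sets $B$ partition $X$. By Eq. (B.4), we may take

$$
Q=CL^{C_0\epsilon_1}\big[(1+\eta)\ln L\big]^C.
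$$

Choose $p$ close to 1, then $\lambda_k$ small, and finally $t_k$ small. We can arrange that the Lemma applies and that

$$
Y^{2m^2}\le CL^{\delta/2}(1+\eta)^C,\qquad N^{1-1/p}\le L^\delta,\qquad C_0\epsilon_1\le\delta/4.
$$

The first two choices depend only on $k$. By Eq. (B.1), $\|\partial^iO_r\|_m\le C[(1+\eta)\ln L]^m$. Equations (4.5) and (A.3) now prove Eq. (4.6).

For $\theta=0$, use $T$ as the parameter. Then $\partial_T\varphi_L(0)=\mu(H/N)/T$ and $\|H/N\|_m\le C\ln L$. The same argument, with no factors of $\eta$, gives $\|\varphi_L(0)\|_{C^m}\le CL^\delta$.

### *B.3 Proof of Eq. (4.7)*

Average $h_y(s)$ over the six orientations. The core term and the term $u_y(s)\cdot\partial_uO_r$ cancel. By Eq. (B.2), the remainder is at most $C\gamma R^3\le1$ in magnitude.

Jensen's inequality in Eq. (A.1) shows that site $y$ is occupied with conditional probability at least $z/(e+z)\ge z/4$, whatever the other sites contain. At least $cR^3$ sites of $\Lambda$ lie within $R$ of any $r\in\Lambda$. All of them must be empty if $O_r\ne0$. Hence

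$$
|\mu(O_r)|\le C(1-z/4)^{cR^3}\le Ce^{-c\eta}.
$$

### *B.4 Proof of Eq. (4.8)*

Divide the cube of side $2L$ into eight cubes. Let $H'$ be the sum of their Hamiltonians, with Gibbs measure $\mu'$ and partition function $Z'$. Jensen's inequality gives

$$
|\ln Z-\ln Z'|\le\max\{\mu|H-H'|,\ \mu'|H-H'|\}.
$$

Both measures are invariant under reversal of all rings. By the covariance bound (A.3), both satisfy

$$
\Big\langle\Big|\sum_yA_y\sigma_y\Big|^2\Big\rangle\le CL^\delta\sum_y|A_y|^2\tag{B.5}
$$

for fixed matrices $A_y$.

Let $\varrho$ be the distance of a point from the other seven cubes. By Eq. (B.5), the core field that they produce at a site has mean magnitude at most $CL^\delta(1+\varrho)^{-3/2}$.

Their effect on $O_r$ is at most $C\min\{1,\ |\sum'u_x|+\sum'\omega_x^2\}$, where the sums run over their sites. By Eq. (B.5), its mean is at most $CL^\delta R^6(1+\varrho)^{-3/2}$.

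The sum or integral of $(1+\varrho)^{-3/2}$ over a cube is $O(L^2)$. Therefore

$$
|\ln Z-\ln Z'|\le C(\lambda+\theta\gamma R^6)L^{2+\delta}.
$$

Division by $(2L)^3$ proves Eq. (4.8).

### *B.5 Proof of Eq. (4.9)*

We pass from $\mu$ to the infinite Poisson gas in three steps.

*Removing the interaction.* Let $\mu_0,\mathcal L_0,\mathcal G_0,\pi^0$ refer to $H=0$. Then

$$
\mu(O_r)-\mu_0(O_r)=\mu\big((\mathcal L-\mathcal L_0)\mathcal G_0O_r\big)=\sum_{y}\sum_{s\in\Omega}\mu\big[(\pi_y(s)-\pi^0(s))\nabla_{y,s}\mathcal G_0O_r\big].
$$

For $H=0$, Eq. (A.5) has no error terms, so $|\nabla_y\mathcal G_0O_r|\le C\omega_y$. Equations (A.1) and (B.3) give $|\pi_y(s)-\pi^0(s)|\le CzL^{\delta/4}|h_y|$. Each site is occupied with probability at most $zL^{\delta/4}$, so

$$
\mu|h_y|\le C(zL^{\delta/4}+\gamma R^3)\ln L.
$$

The error in this step is therefore at most $CL^\delta(1+\eta)^2R^{-3}$.

*Removing the lattice.* In each cell, couple the lattice occupation to a Poisson gas of density $z$ so that the expected number of unmatched rings is $O(z^2)$. An unmatched ring changes $O_r$ by at most $C\omega_x$. Moving a matched ring within its cell changes $O_r$ by at most $C\omega_x/R$. The total error is at most

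$$
C(z^2+z/R)R^3\ln L\le CL^\delta(1+\eta)^2R^{-1}.
$$

*Removing the walls.* Add the Poisson rings outside $\Lambda$. Their velocities have mean zero and their variances add. The estimate of Sec. B.4 therefore applies, with $\varrho$ now the distance from the wall. The error, averaged over $r\in\Lambda$, is at most $CR^6/L$.

Adding the three errors and integrating over $\theta$ proves Eq. (4.9). ∎
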